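# The decidability boundary of the Bernays–Schönfinkel class modulo arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which arithmetic constraints can be combined with uninterpreted predicates and universal quantifiers without losing decidability. The classification covers every finite constraint language definable in linear rational arithmetic, in nonlinear real arithmetic, in any other o-minimal structure, or in Presburger arithmetic. Satisfiability is NEXPTIME-complete if the language admits a region construction like that of timed automata, and undecidable otherwise. For the three arithmetics, one algorithm based on the clause-learning calculus SCL(T) decides all the decidable cases and constructs definable models.

## 1. Introduction

A *constraint language* is a structure $\Gamma=(D;R_1,\dots,R_s)$ with $D$ infinite. A *$\Gamma$-clause* $\Lambda\parallel C$ is the universal closure of $\Lambda\to C$. Here $\Lambda$ is a conjunction of literals over $R_1,\dots,R_s$ and equality, $C$ is a disjunction of literals over uninterpreted predicates, and all arguments are variables. The problem $\mathrm{BS}(\Gamma)$ asks whether a finite set of $\Gamma$-clauses is satisfied by some interpretation of the predicates on $D$. These are the pure clause sets of Bromberger, Fiori and Weidenbach [2]. Equivalently, the input is a universal sentence over $\Gamma$ and new relation symbols.

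### Previous results

Without arithmetic the problem is decidable (Ramsey [12]) and NEXPTIME-complete (Lewis [9]). Linear arithmetic with uninterpreted predicates is undecidable (Downey [4], Halpern [6]). Between these extremes, individual fragments have been settled.

- Voigt and Weidenbach [14] proved NEXPTIME-completeness for simple bounds, and undecidability for difference, additive, quotient and multiplicative constraints.
- Horbach, Voigt and Weidenbach [7] proved decidability for simple linear integer constraints.
- Voigt [13] proved decidability for simple linear real constraints and for bounded difference constraints.
- Bromberger, Fiori and Weidenbach [2] introduced SCL(T). They observed that it becomes a decision procedure for fragments with an "abstract finite model property", and worked this out for bounded difference constraints [3].

To my knowledge, no classification of the decidable languages was known, even for linear rational arithmetic.

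### Results

A *chain presentation* of $\Gamma$ consists of:

- a finite set $F\subseteq D$ and infinite linear orders $L_1,\dots,L_r$;
- a partition of $D\setminus F$ into finitely many *tracks*;
- for each track, a bijection onto one of the $L_j$. The image of an element is its *position*.

Two tuples lie in the same *region* if corresponding entries are the same element of $F$ or lie on the same track, and positions in the same $L_j$ compare in the same way in both tuples. We require every relation of $\Gamma$ to be a union of regions. Call $\Gamma$ *tame* if it has a chain presentation. For $r=1$ these are Pouzet's almost multichainable structures [11].

Bounded difference constraints are the standard example. The set $F$ consists of the integers in a bounded range, the unit intervals between them are tracks, and position is fractional part. Each of the two unbounded rays has its own order.

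**Theorem 1.** *Let $\Gamma$ be definable in an o-minimal structure $M$, with $D\subseteq M$, or in $(\mathbb Z,+,<)$, with $D=\mathbb Z$.*

1. *If $\Gamma$ is tame, then $\mathrm{BS}(\Gamma)$ is NEXPTIME-complete. Moreover, $\Gamma$ has a definable chain presentation, and every satisfiable clause set has a definable model. The tracks can be taken to be open intervals in the o-minimal case and arithmetic progressions in the integer case.*
2. *If $\Gamma$ is not tame, then $\mathrm{BS}(\Gamma)$ is $\Pi^0_1$-hard, and hence undecidable.*

The relations may have any arity, and $\Gamma$ need not contain the order or any constant. O-minimal structures are understood to be densely ordered without endpoints. They include $(\mathbb Q,+,<)$ and $(\mathbb R,+,\cdot,<)$.

**Corollary 2.** *Consider linear rational arithmetic, real arithmetic with algebraic coefficients, or Presburger arithmetic.*

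1. *One algorithm decides every clause set whose constraints form a tame language. It runs SCL(T) with a number of constants that, for fixed $\Gamma$, is linear in the input size. Every stuck state of this run yields a definable model on all of $D$.*
2. *If $\Gamma$ is not tame, no computable bound on the number of constants suffices to refute all unsatisfiable clause sets.*
3. *A language with infinitely many relations, given by formulas, is decidable if and only if each finite sublanguage is tame.*
4. *Over the real field, $\mathrm{BS}(\Gamma)$ is decidable if and only if a semialgebraic injection into a bounded interval carries $D$ and all relations of $\Gamma$ to Boolean combinations of bounds and bounded difference constraints with integer constants.*

Thus over the reals Voigt's fragment is the largest decidable one, up to a change of variable.

For an example, take the real language $\{xy=1,\ x+y=c\}$. If the graph of an injection is a union of regions, the injection preserves positions outside a finite set. So tameness forces the involutions $1/x$ and $c-x$ to generate a finite group. Conversely, the orbits of such a finite group give a chain presentation. The problem is therefore decidable exactly when $c=2\cos\theta$ with $\theta/\pi\in\mathbb Q\setminus\mathbb Z$.

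### Method

The main work is part 2 of Theorem 1. An arbitrary language offers no evident successor relation with which to build counters. We let the uninterpreted predicates guess an ordered description of $\Gamma$ and run a partition refinement on it. The rounds of the refinement serve as counter values. Either this simulates every counter machine, or $\Gamma$ has a description on which refinement stops after boundedly many rounds (§3). Such a description excludes certain infinite paths (§4), and their absence forces tameness (§§5–6).

By propositional compactness, a clause set is satisfiable on $D$ if and only if it is satisfiable on every finite subset. Hence elementarily equivalent languages have the same problem $\mathrm{BS}$. We use this freely.

## 2. Tame languages

The argument in this section follows Ramsey [12] and Voigt [13].

Fix a chain presentation and a clause set $N$. Let $v$ bound the arities in $N$ and the number of variables per clause. Choose $v$ positions in each $L_j$. Let $W$ consist of $F$ and all elements at the chosen positions.

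**Lemma 3.** *The following are equivalent:*

1. *$N$ is satisfiable.*
2. *$N$ has a model on $W$ whose predicates are constant on regions.*
3. *$N$ has a model on $D$ whose predicates are unions of regions.*

*Proof.* Every tuple of length at most $v$ shares its region with a tuple from $W$. Extending predicates along regions therefore gives 2 ⇒ 3. Clearly 3 ⇒ 1.

For 1 ⇒ 2, take a model. Choose in each $L_j$ an increasing sequence indexed by the same long finite interval of integers. Colour each $v$-set of indices by the labelled structure induced on $F$ and the elements at those indices. Ramsey's theorem gives a homogeneous set of $(r+1)v$ indices. Use its $j$th block of $v$ indices in $L_j$.

On the resulting copy of $W$, two tuples in the same region have the same tracks and the same order pattern of indices. Padding with indices from the last block shows that they satisfy the same predicates. ∎

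Since $|W|=O(v)$, condition 2 can be checked in NEXPTIME.

For hardness, take a function-free, equality-free clause set with constants $c_1,\dots,c_k$. Satisfiability of such sets is NEXPTIME-hard [9]. Replace the constants by variables $u_1,\dots,u_k$, add these as arguments to every predicate, and constrain them to be distinct in every clause. A model of the new set restricts to a Herbrand model of the old one. Conversely, for each distinct tuple $\bar u$, pull back a Herbrand model along a map $D\to\{c_1,\dots,c_k\}$ that sends $u_i$ to $c_i$.

To prove Theorem 1 it now suffices to show:

> **(★)** If $\mathrm{BS}(\Gamma)$ is not $\Pi^0_1$-hard, then $\Gamma$ has a definable chain presentation with tracks of the stated form.

*Proof of Corollary 2 from Theorem 1.* We use the following properties of SCL(T) [2, §3]. Fix finitely many constants $B$ and a satisfiable constraint $\operatorname{adiff}(B)$ forcing them to be distinct. Every regular run without the rule Grow terminates. It ends either in a sound refutation or in a stuck state. The trail of a stuck state is consistent with $\operatorname{adiff}(B)$, and together they entail all ground instances over $B$.

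Given $N$, enumerate definable candidate presentations of its constraints and test them with the decision procedure of the background theory. For a tame language this search succeeds. For every predicate $P$ and every region $\rho$ of its arity, add
$$\rho(\bar x)\wedge\rho(\bar y)\parallel\neg P(\bar x)\vee P(\bar y),$$
converted to clauses by quantifier elimination. By Lemma 3 this preserves satisfiability. Let $\operatorname{adiff}(B)$ say that $B$ names the elements of $W$, and run SCL(T). A stuck state gives condition 2 of Lemma 3, and hence a definable model. This proves part 1. Together with Theorem 1(2), it also proves part 3.

A computable bound as in part 2 would decide $\mathrm{BS}(\Gamma)$, since the substructures of $\Gamma$ of a given size can be computed up to isomorphism.

For part 4, the orders $L_j$ constructed in §5 are open intervals. Identify each semialgebraically with $(0,1)$, send the $i$th track to $(i,i+1)$, and send $F$ to integers. The converse is the standard example above. ∎

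## 3. Frames and the reduction

In a linear order write $\le^+$ for $\le$ and $\le^-$ for $\ge$. A *staircase of sign $(\varepsilon,\delta)$* is a binary relation $S$ such that
$$S(x,y),\quad x\le^\varepsilon x',\quad y\le^\delta y'\quad\Longrightarrow\quad S(x',y').$$

An *$m$-frame* on a set consists of a linear order, $m$ unary predicates, and $m$ staircases of each of the four signs. The *type* $\operatorname{tp}(\bar x)$ of a tuple is its atomic type in the frame. It is determined by the types of pairs of entries. A frame *for* a structure $\Delta$ is a frame on its domain such that every relation of $\Delta$ is a union of types. The order of a frame need not be related to any arithmetic order.

Let $E',E$ be equivalence relations with convex classes. Write $E'\rhd E$ if the following hold for every staircase $S$ of the frame, of sign $(\varepsilon,\delta)$, whenever $S(x,y)$ and $\neg S(u,v)$:

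- **(S1)** $y\le^\delta v$ and $x\,E'\,u$ imply $y\,E\,v$.
- **(S2)** $x\le^\varepsilon u$ and $y\,E'\,v$ imply $x\,E\,u$.

Call $E$ *stable* if $E\rhd E$. These conditions are unchanged when $S$ is replaced by its complement or converse. For $E'=E$ they hold for the staircase $<$ by convexity. So when using a stable relation we count $<$, complements and converses among the staircases.

A frame is *$K$-finite* if for every element $a$ some stable relation with at most $K$ classes has $\{a\}$ as a class. It is *finite* if it is $K$-finite for some $K$. Being $K$-finite passes to substructures and ultraproducts. By compactness, it holds whenever it holds in every finite substructure.

**Lemma 4.** *In an $m$-frame, every convex equivalence $E$ with $j$ classes has a convex refinement $E'\rhd E$ with at most $(8m+1)j$ classes.*

*Proof.* Let $S$ have sign $(\varepsilon,\delta)$. There are $j-1$ nonempty proper $\le^\delta$-upward closed unions $U$ of $E$-classes. For each of them,
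$$X_U=\{x: S(x,y)\text{ for all }y\in U\}$$
is $\le^\varepsilon$-upward closed. Refine $E$ by all these sets, and by the corresponding sets for the converse of $S$, for every $S$. Each set adds at most one class.

Suppose $S(x,y)$, $\neg S(u,v)$ and $y\le^\delta v$, with $y,v$ in different $E$-classes. Let $U$ be the union of the classes strictly $\le^\delta$-above the class of $y$. Then $x\in X_U$ and $u\notin X_U$. This proves (S1), and (S2) is symmetric. ∎

Let $\Phi$ be a finite set of quantifier-free $\Gamma$-formulas $\varphi(\bar x;\bar z)$ with common parameter variables $\bar z$. For $\bar c$ in $D$, let $\Phi_{\bar c}$ be the structure on $D$ with the relations $\varphi(\bar x;\bar c)$.

**Theorem 5.** *Let $\Gamma$ be any constraint language. Suppose that, for some $m$, every $\Phi_{\bar c}$ has an $m$-frame. Then $\mathrm{BS}(\Gamma)$ is $\Pi^0_1$-hard, or there is a $K$ such that every $\Phi_{\bar c}$ has a $K$-finite $m$-frame.*

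*Proof.* Given a two-counter machine started with zero counters, we construct a universal sentence $\Psi$. Put $b=8m+3$. Every new predicate has the extra arguments $\bar z$, and those introduced in (2)–(5) have a further argument $a$. We suppress these arguments. The letters $p,p',q$ denote pairs of variables.

1. The predicates $<,U_i,S_i$ form an $m$-frame, and tuples of the same type agree on every $\varphi\in\Phi$.
2. $x\ne a\to\mathrm{Zero}(a,x)$, $\ \mathrm{Zero}(p)\to\mathrm{Num}(p)$, and $\mathrm{Next}(p,q)\to\mathrm{Num}(q)$.
3. If $\mathrm{Num}(p)$, then $E_p$ is a convex equivalence with class $\{a\}$. If, in addition, $x,y,u,v$ violate (S1) for $E'=E=E_p$, then $\mathrm{Next}(p,(x,u))$. If they violate (S2), then $\mathrm{Next}(p,(y,v))$.
4. Suppose $\mathrm{Num}(p)$ and $\mathrm{Num}(q)$. Then $A_{q,p}$ is an equivalence and $A_{q,q}\subseteq E_q$. If $\mathrm{Zero}(p)$, then $A_{q,p}$ has at most $b$ classes. If $\mathrm{Next}(p,p')$, then every class of $A_{q,p}$ meets at most $b$ classes of $A_{q,p'}$.
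5. There is a predicate $Q_s(p,q)$ for each machine state $s$, with the axioms $\mathrm{Zero}(p)\wedge\mathrm{Zero}(q)\to Q_{\rm start}(p,q)$ and $\neg Q_{\rm halt}(p,q)$. An increment, a successful zero test, or a decrement of the first counter, leading from $s$ to $s'$, gives respectively
$$\begin{aligned}Q_s(p,q)\wedge\mathrm{Next}(p,p')&\to Q_{s'}(p',q),\\ Q_s(p,q)\wedge\mathrm{Zero}(p)&\to Q_{s'}(p,q),\\ Q_s(p,q)\wedge\mathrm{Next}(p',p)&\to Q_{s'}(p',q).\end{aligned}$$
The second counter is treated likewise.

All these conditions are universal.

*If the machine does not halt, then $\Psi$ is satisfiable.* For each $\bar c$ take the given frame. For each $a$, let $E_0$ partition $D$ into the elements below, equal to and above $a$. Obtain $E_{\ell+1}\rhd E_\ell$ from Lemma 4. Then $E_\ell$ has at most $b^{\ell+1}$ classes.

Let $|p|$ be the least $\ell$ for which the entries of $p$ are $E_\ell$-inequivalent, if there is one. Interpret $\mathrm{Num}(p)$ as "$|p|$ is defined", $\mathrm{Zero}(p)$ as $|p|=0$, $\mathrm{Next}(p,q)$ as $|q|=|p|+1$, and $E_p$ as $E_{|p|}$. In a violation of (S1) for $E_\ell$, the elements $x,u$ are $E_\ell$-equivalent but cannot be $E_{\ell+1}$-equivalent. The same applies to $y,v$ in (S2). So (3) holds.

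Name the classes of $E_\ell$ by distinct words of length $\ell+1$ over $b$ letters. Let $A_{q,p}(x,y)$ say that the names of the $E_{|q|}$-classes of $x$ and $y$ agree in their first $\min(|p|,|q|)+1$ letters. Then (4) holds. For (5), let $Q_s(p,q)$ say that the configuration $(s,|p|,|q|)$ is reachable.

*If the machine halts and $\Psi$ is satisfiable, then $K$ exists.* Let $T\ge1$ bound the counter values in the halting run. Take any model of $\Psi$ and fix $\bar c,a$. Call $p_0,\dots,p_\ell$ a chain if $\mathrm{Zero}(p_0)$ and $\mathrm{Next}(p_i,p_{i+1})$ for all $i<\ell$. No chain has $\ell=T$, since (5) would then derive $Q_{\rm halt}$.

By (2) some chain exists. By (3) a chain can be extended unless $E_{p_\ell}$ is stable. So $E_{p_\ell}$ is stable for some chain with $\ell<T$. By (4) and induction, $A_{p_\ell,p_i}$ has at most $b^{i+1}$ classes. Hence $E_{p_\ell}$ has at most $b^T$ classes. The frames supplied by (1) are therefore $b^T$-finite.

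Consequently, if no $K$ exists, $\Psi$ is satisfiable exactly when the machine does not halt. This is a $\Pi^0_1$-complete condition [10]. ∎

## 4. Consequences of a finite frame

### 4.1 Rigid paths

Let $\bar u,\bar u'$ be tuples of the same type and of length at least two. For a set $A$ of places, their *$A$-mixture* takes the entries in $A$ from $\bar u'$ and the others from $\bar u$. The pair $(\bar u,\bar u')$ is *rigid* if the $A$-mixture has a different type from $\bar u$ whenever $A$ contains exactly one of the places $1,2$.

**Lemma 6.** *Let $E$ be stable, and let $(\bar u,\bar u')$ be rigid and entrywise $E$-equivalent. If $\operatorname{tp}(\bar v)=\operatorname{tp}(\bar u)$ and $v_2\,E\,u_2$, then $v_1\,E\,u_1$.*

*Proof.* For distinct places, draw an arc $a\to b$ if $\operatorname{tp}(u'_a,u_b)\ne\operatorname{tp}(u_a,u_b)$. If no arc leaves $A$, then the $A$-mixture has the type of $\bar u$. So there are directed paths from $1$ to $2$ and from $2$ to $1$.

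A place $a$ on an arc has $u_a\ne u'_a$. Let $<_a$ be whichever of $<,>$ makes $u_a<_a u'_a$. It also orders the $E$-classes, which we write $[x]$.

For an arc $a\to b$ there is a staircase $S$ with $S(u_a,u_b)$, $S(u'_a,u'_b)$ and $\neg S(u'_a,u_b)$. Thus $S$ is preserved by $<_a$-decreasing its first argument and by $<_b$-increasing its second. Also $S(v_a,v_b)$ holds. We derive two implications.

(i) *$[v_a]\ge_a[u_a]$ implies $[v_b]\ge_b[u_b]$.* Put $x=\min_a(v_a,u_a)$. Then $S(x,v_b)$, $\neg S(u'_a,u_b)$ and $x\,E\,u'_a$. If $[v_b]<_b[u_b]$, this contradicts (S1).

(ii) *$[v_b]\le_b[u_b]$ implies $[v_a]\le_a[u_a]$.* Put $y=\max_b(v_b,u_b)$. Then $S(v_a,y)$, $\neg S(u'_a,u_b)$ and $y\,E\,u_b$. If $[v_a]>_a[u_a]=[u'_a]$, this contradicts (S2).

Apply (i) along the path from $2$ to $1$, and (ii) backwards along the path from $1$ to $2$. ∎

**Lemma 7.** *In a finite frame there are no distinct elements $x_0,x_1,\dots$ and tuples $\bar u_k=(x_k,x_{k+1},\dots)$ of bounded length with the following property: every infinite set of indices contains $k,l$ such that $(\bar u_k,\bar u_l)$ is rigid.*

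*Proof.* Suppose they exist in a $K$-finite frame. The types $w_k=\operatorname{tp}(\bar u_k)$ range over a finite alphabet. Consider all families $T=(T_w)$ of self-maps of $\{1,\dots,K\}$ indexed by this alphabet. For $k\le h$, let $\pi(k,h)$ be the function
$$T\longmapsto T_{w_k}\circ\dots\circ T_{w_{h-1}}.$$
Put $k\approx l$ if $\pi(k,h)=\pi(l,h)$ for some $h$, and hence for all larger $h$. This is the merging relation familiar from $\omega$-automata. It is an equivalence of finite index, because there are only finitely many possible functions $\pi(k,h)$. Choose $p$ such that, for each $k\ge p$, infinitely many $l$ satisfy
$$w_l=w_k\quad\text{and}\quad l+1\approx k+1.\tag{1}$$

Take a stable $E$ with at most $K$ classes and with $\{x_p\}$ as a class. Let $s_k\in\{1,\dots,K\}$ be the class of $x_k$. Call $k$ *regular* if the pair $(w_k,s_{k+1})$ occurs at infinitely many indices. All but finitely many $k$ are regular.

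Among infinitely many indices with the same pair $(w,s)$, infinitely many have entrywise equivalent tuples, and two of these form a rigid pair. By Lemma 6, all indices $k$ with the pair $(w,s)$ have the same $s_k$. So there is a family $T$ with
$$s_k=T_{w_k}(s_{k+1})\qquad\text{for all regular }k.$$

Suppose some $k\ge p$ is irregular, and take the largest. Choose $l>k$ satisfying (1). All indices after $k$ are regular, so $l+1\approx k+1$ gives $s_{l+1}=s_{k+1}$. Since $l$ is regular, so is $k$, a contradiction.

Thus all $k\ge p$ are regular. Taking $l>p$ that satisfies (1) for $k=p$ gives $s_l=s_p$. This contradicts the fact that $\{x_p\}$ is a class. ∎

### 4.2 Arrays

An *array* is a structure $\Delta$ on a set $Y\sqcup(I\times\mathbb Q)$, with finitely many relations of arity at most $n$, that is invariant under the order automorphisms of $\mathbb Q$ acting on the second coordinate and fixing $Y$. We take $n\ge2$. The element $(i,t)$ is written $i(t)$. It lies in *row* $i$ and *column* $t$. For finite $A\subseteq I$, let $A(t)$ be the tuple $(i(t))_{i\in A}$.

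Write $\bar x\cong_{[s,t]}\bar x'$ if the map $\bar x\mapsto\bar x'$, extended by the identity on $Y$ and on all columns outside $[s,t]$, is a partial isomorphism of $\Delta$.

Let $e=A\sqcup B$ be a finite set of rows. We say that $A$ is *upper* in $e$ if
$$(A(0),B(0))\cong_{[0,1]}(A(1),B(0)).$$
By invariance, any $s<t$ may replace $0,1$. Define *lower* in the same way with column $-1$. Since $e(0)\cong_{[0,1]}e(1)$, the set $A$ is upper if and only if $B$ is lower. We say that $A$ *splits* $e$ if it is both upper and lower.

A *link* is a nonempty set of at most $n$ rows that is split by no nonempty proper subset. A set $J\subseteq I$ is *connected* if the links contained in $J$ form a connected hypergraph on $J$. The maximal connected sets are the *components*.

**Lemma 8.** *The upper subsets of $e$ are closed under union and intersection. If $|e|\le n$ and every link contained in $e$ lies inside or outside $A$, then $A$ splits $e$.*

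*Proof.* If $A$ is upper in $e$ and $e'\subseteq e$, then clearly $A\cap e'$ is upper in $e'$.

If $A$ is upper in $A'$ and $A'$ is upper in $e$, then $A$ is upper in $e$. Indeed, move the sets $A$, $A'\setminus A$ and $e\setminus A'$ through the columns
$$(0,0,0),\quad(1,1,0),\quad(2,1,0),\quad(2,0,0).$$
The last step uses that $A'\setminus A$ is upper in $e\setminus A$.

These two facts give closure under intersection. They also hold for lower sets, and taking complements gives closure under union. So the splitting subsets of $e$ form a Boolean algebra. By the second fact, its atoms are links when $|e|\le n$. In the last assertion, $A$ is a union of these atoms. ∎

**Lemma 9.** *An array with a $K$-finite $m$-frame has one that is invariant under the automorphisms of $\mathbb Q$. For this frame, every connected set of rows can be divided into at most $2^{m+1}K$ classes of "twins", such that twins $i,j$ satisfy*
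$$\operatorname{tp}(i(t),w)=\operatorname{tp}(j(t),w)\quad\text{for every }w\text{ outside column }t.$$

*Proof.* Take finitely many rows and elements of $Y$. Ramsey's theorem gives infinitely many columns on which types depend only on the rows, the elements of $Y$, and the order of the columns. Compactness then gives an invariant expansion of $\Delta$ all of whose finite substructures embed in the original one. It is a $K$-finite frame for $\Delta$. In it, each row is strictly monotone.

Call distinct rows $i,j$ *tied* if $\operatorname{tp}(i(s),j(t))$ is not constant in $s,t$. If there is no tie between $A$ and $e\setminus A$, then $A$ splits $e$. So a connected set $J$ is also connected by ties.

Fix $i_0\in J$ and a stable $E$ with at most $K$ classes, one of which is $\{i_0(0)\}$. Call row $i$ *cut* if $i(s)$ and $i(t)$ are inequivalent whenever $s<0<t$. The row $i_0$ is cut.

Suppose $j$ is cut and tied to $i$, but $i(s)\,E\,i(t)$ for some $s<0<t$. By invariance and monotonicity, some staircase takes different values on $(i(r),j(r'))$ for $r<r'$ and for $r>r'$. So both $j(s/2)$ and $j(t/2)$ distinguish $i(s)$ from $i(t)$ by this staircase. By (S1) they are equivalent, a contradiction. Hence every row of $J$ is cut.

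Each row of $J$ thus crosses, at column $0$, one of the at most $K-1$ boundaries between $E$-classes. Choose such a boundary for each row. Declare rows to be twins if they have the same boundary, the same direction and the same unary predicates.

For increasing twins, $i(s)<j(t)$ and $j(s)<i(t)$ whenever $s<0<t$, and hence whenever $s<t$. Decreasing twins are symmetric. So $j(t)$ lies between $i(t-\eta)$ and $i(t+\eta)$ for every $\eta>0$. For small $\eta$ these two elements have the same type with $w$ as $i(t)$ has. By monotonicity of staircases, so does $j(t)$. ∎

**Proposition 10.** *Let $\Delta$ be an array with a finite frame, and let $d\in\mathbb N$. There is a finite bound on the size of connected sets $J$ in which every row lies in at most $d$ links contained in $J$.*

*Proof.* We first reduce to excluding an infinite $J$. Suppose such sets have unbounded size. Take a nonprincipal ultrapower of $\Delta$ with its frame, and keep only the ultrapower of $Y$ and the standard columns. This is an array with a finite frame. By invariance, being upper can be tested within the columns $-n,\dots,n+1$, so Łoś's theorem applies to links. The ultraproduct of the given sets therefore contains an infinite connected set with the same degree bound.

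So let $J$ be infinite, and use the frame of Lemma 9. By König's lemma there are distinct rows $i_0,i_1,\dots$ and links $e_k\subseteq J$ containing $i_k,i_{k+1}$. Let $\bar u_k$ enumerate $e_k(0)$, beginning with $i_k(0),i_{k+1}(0)$.

Every infinite set of indices contains $k,l$ such that $\bar u_k$ and $\bar u_l$ have the same type, corresponding rows are twins, and no link in $J$ meets both $e_k$ and $e_l$. We show that this pair is rigid, which contradicts Lemma 7.

Write $e_k=A\sqcup B$ with both parts nonempty, and let $A'\subseteq e_l$ correspond to $A$. Suppose the mixture $(A'(0),B(0))$ has the type of $(A(0),B(0))$. Then, with $\cong$ meaning $\cong_{[0,1]}$,
$$(A(0),B(0))\cong(A'(0),B(0))\cong(A'(1),B(0))\cong(A(1),B(0)).$$
The first and third steps preserve all frame types, by the twin property. The second holds because $A'$ splits $A'\cup B$, by Lemma 8. The same argument applies with column $-1$. So $A$ splits the link $e_k$, which is impossible. ∎

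## 5. O-minimal structures

We use the monotonicity theorem, cell decomposition and their standard consequences [5, 8]. Name the parameters that define $\Gamma$. Work in a sufficiently saturated and homogeneous elementary extension $\mathbb M$, and let $P$ be a finite parameter set.

A point is *$P$-generic* if it is not in the definable closure $\operatorname{dcl}(P)$. A $P$-definable set containing a generic point contains a $P$-definable open interval around it. If $b\in\operatorname{dcl}(Pa)$ is generic, then $b=g(a)$ for a $P$-definable function $g$ that is continuous and strictly monotone near $a$. The germ of $g$ at $a$ is unique.

A relation is *binary over $P$* if it is a Boolean combination of $P$-definable relations, each involving at most two of its variables. By compactness, a $P$-definable relation is binary if and only if its value on a tuple is determined by the complete types over $P$ of the pairs of entries.

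Consider finitely many relations that are binary over $P$, on a $P$-definable domain. By cell decomposition there are finitely many $P$-definable points, and finitely many $P$-definable continuous strictly monotone bijections $f$ between open intervals, such that the domain and the relations are determined by the following *comparisons*:

- each $x_i$ with the chosen points;
- each $x_j$ with each defined $f(x_i)$.

We include the identity, all inverses, and the endpoints of the intervals. Each of $y<f(x)$ and $y>f(x)$ extends to a staircase: make it always true on one side of the domain of $f$ and always false on the other. So binary relations have a definable frame.

### 5.1 Binary languages

Let $\Delta$ be a structure on a $P$-definable set $D$, with finitely many relations, all binary over $P$. Let $C=\{g_1(a),\dots,g_k(a)\}\subseteq D$ consist of generic points interdefinable over $P$ with $a\in C$. For a tuple $\bar x$, let $\bar x[a']$ result from replacing each entry $g_i(a)$ by $g_i(a')$.

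Call $C$ *free* if, for every relation $R$ of $\Delta$ and every $\bar x$, the value of $R(\bar x[a'])$ is constant for $a'$ in a neighbourhood of $a$. This does not depend on the choice of $a\in C$.

**Lemma 11.** *Suppose $\Delta$ has a finite frame. Then every generic $a\in D$ lies in a least free set $C(a)$, and these sets partition the generic points. Moreover, $\Delta$ has a $P$-definable chain presentation whose tracks and orders are open intervals, and in which a generic $a$ has position $\min C(a)$.*

*Proof.* Let $M_0\prec\mathbb M$ be small and contain $Pa$. Put
$$I=D\cap(\operatorname{dcl}(Pa)\setminus\operatorname{dcl}(P)),\qquad Y=(D\cap M_0)\setminus I.$$
Choose an increasing family $(a_t)_{t\in\mathbb Q}$ with $a_0=a$, all infinitesimally close to $a$ over $M_0$. For $b=g(a)\in I$ put $b(t)=g(a_t)$.

The comparison of $f(b(s))$ with $b'(t)$ is constant if $f(b)\ne b'$. Otherwise it depends only on the order of $s,t$. Comparisons with $Y$ and with the chosen points do not depend on the column. So these elements, together with $Y$, form an array inside $\Delta$.

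Join $b$ to $f(b)$ for each of the finitely many maps $f$. This graph on $I$ has bounded degree. Every link is connected in it, since otherwise one part could be moved without changing a comparison. By Proposition 10, all components are finite.

We claim that a nonempty finite $C\subseteq I$ is free exactly when it is a union of components.

Suppose it is such a union. Lemma 8 gives $R(\bar x[a_{\pm1}])\leftrightarrow R(\bar x)$ for every $\bar x$ from $D\cap M_0$. By o-minimality, $R(\bar x[a'])$ is constant near $a$. By elementarity this holds for all $\bar x$ from $D$.

Conversely, suppose $C$ is free, and let $e$ be a link. Let $\bar x$ consist of entries from $e(0)$ and array elements outside the columns $[0,1]$. The tuples $\bar x[a']$ for $a<a'\le a_1$ all satisfy the same comparisons. So $R(\bar x[a_1])\leftrightarrow R(\bar x)$, and $C\cap e$ is upper in $e$. It is likewise lower. Hence $C\cap e$ is empty or equal to $e$. This proves the claim, and $C(a)$ is the component of $a$.

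Write $C(a)=\{g_1(a),\dots,g_k(a)\}$ with $g_1$ the identity. The local constancy condition for these functions, and its failure for every proper subfamily containing $g_1$, are first-order over $P$. So the same functions describe $C(x)$ for all generic $x$ in a $P$-definable interval around $a$. By compactness, finitely many such intervals cover all but finitely many points of $D$.

A $P$-definable set with no generic point is finite. So, after removing a finite $P$-definable set $F$, we obtain a definable equivalence relation with finite classes, whose generic classes are the sets $C(x)$. Move finitely many more classes into $F$, so that the least elements of the remaining classes form disjoint open intervals $L_j$ with the following properties:

- the class of $t\in L_j$ is $\{g_{j1}(t),\dots,g_{jk_j}(t)\}$, for continuous strictly monotone definable functions $g_{ji}$;
- the local constancy condition holds for these functions at every $t\in L_j$.

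The tracks are the intervals $g_{ji}(L_j)$.

Two tuples in the same region can be joined by moving one position at a time, together with all entries at that position, without meeting another position. During each move every relation is locally constant. By definable connectedness it is constant. ∎

### 5.2 Reducing arity

For $R\subseteq D^{k+1}$ write $R_b=\{\bar x:(\bar x,b)\in R\}$.

**Lemma 12.** *Let $D$ and $R\subseteq D^{k+1}$ be $P$-definable. Suppose that for all $b,b'\in D$ the relation $R_b$ is binary over $Pb$ and $(D;R_b,R_{b'})$ has a finite frame. Then $R$ is binary over $P$.*

*Proof.* For $a\in D\setminus\operatorname{dcl}(Pb)$, let $C_b(a)$ be the least free set containing $a$, for $R_b$ over $Pb$. It is unchanged if we add parameters over which $a$ stays generic, because its subsets are parametrised by the same germs. We claim that
$$C_b(a)\subseteq\operatorname{dcl}(Pa).\tag{2}$$

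Suppose $y\in C_b(a)\setminus\operatorname{dcl}(Pa)$. Then $b\notin\operatorname{dcl}(P)$, so $(a,b)$ lies in the interior of every $P$-definable set containing it. Write $y=g(a,b)$ with $g$ definable over $P$. Since $y$ is in neither $\operatorname{dcl}(Pa)$ nor $\operatorname{dcl}(Pb)$, the function $g$ is continuous and strictly monotone in each variable on a box around $(a,b)$.

Let "near" mean infinitesimally close over a small model containing $Pab$. Every $(a'',b'')$ near $(a,b)$ has the same complete type over $P$ as $(a,b)$. By homogeneity, $g(a'',b'')\in C_{b''}(a'')$.

Choose $b'\ne b$ near $b$, and choose $a_0$ near $a$ and generic over $Pbb'$. By the intermediate value theorem there are $a_1,a_2,\dots$ near $a$ with
$$g(a_{j+1},b')=g(a_j,b).$$
The map taking $a_j$ to $a_{j+1}$ is increasing and has no fixed point. So the $a_j$ are distinct.

By Lemma 11, $a_0$ lies in a finite set $C$ that is free for $(D;R_b,R_{b'})$ over $Pbb'$. For each $x\in C$, this set contains $C_b(x)$ and $C_{b'}(x)$. If $a_j\in C$, then $g(a_j,b)\in C$. This point lies in $C_{b'}(a_{j+1})$, so $a_{j+1}\in C$. Thus $C$ is infinite, a contradiction. This proves (2).

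Now let $\bar ab$ and $\bar a'b'$ have the same complete types of pairs over $P$. After applying an automorphism we may assume $b=b'$. We show that $\bar a$ and $\bar a'$ lie in the same region of the presentation of $R_b$ from Lemma 11.

Corresponding entries have the same complete type over $Pb$. This determines their tracks and the entries in $F$. It also determines every comparison of positions in which one entry lies in $\operatorname{dcl}(Pb)$. For any other entry $a_i$, by (2), the position is a $P$-definable function of $a_i$, and the same function gives the position of $a'_i$. The remaining comparisons are therefore determined by the complete types of pairs over $P$.

Hence $R(\bar a,b)\leftrightarrow R(\bar a',b)$, and $R$ is binary. ∎

### 5.3 Proof of (★)

Assume $\mathrm{BS}(\Gamma)$ is not $\Pi^0_1$-hard. Consider the statement

> **$H_k$:** for every quantifier-free $\Gamma$-formula $\varphi(\bar x;\bar z)$ with $|\bar x|\le k$ and every $\bar c$ in $D$, the relation $\varphi(\bar x;\bar c)$ is binary over $\bar c$.

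$H_2$ is trivial. Assume $H_k$, and let $\Phi$ be a finite set of such formulas. Each $\Phi_{\bar c}$ has a $\bar c$-definable frame. That given formulas define a frame for $\Phi_{\bar c}$ is a first-order property of $\bar c$. By saturation, finitely many choices of formulas suffice, so one $m$ works for all $\bar c$. Theorem 5 now gives:
$$H_k\ \Longrightarrow\ \text{every such }\Phi_{\bar c}\text{ has a finite frame, in every model of }\operatorname{Th}(\mathbb M).\tag{3}$$

Apply (3) to $\{\varphi(\bar x;y,\bar z),\ \varphi(\bar x;y',\bar z)\}$. Lemma 12 then gives $H_{k+1}$.

So the relations of $\Gamma$ are binary. By (3) with no parameters, $\Gamma$ has a finite frame. Lemma 11 gives a definable chain presentation, which transfers to $M$ by elementarity. ∎

## 6. Presburger arithmetic

Identify $\mathbb Z$ with $\mathbb N$ by sending $x\ge0$ to $2x$ and $x<0$ to $-2x-1$. We may thus take $D=\mathbb N$. Assume that $\mathrm{BS}(\Gamma)$ is not $\Pi^0_1$-hard.

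We use quantifier elimination. We also use the fact that the lexicographic product $V\times\mathbb Z$ is an elementary extension of $\mathbb Z$ for every divisible ordered abelian group $V$.

### 6.1 The relations are binary

Define "binary" and $H_k$ as in §5, now in a saturated model $\mathbb M$ of Presburger arithmetic. Binary relations are Boolean combinations of unary congruences and inequalities $\alpha x+\beta y\le\gamma$. These inequalities are staircases, so (3) holds again.

Assume $H_k$. Let $\varphi(\bar x;\bar z)$ have $|\bar x|=k+1$, and let $\bar a,\bar a'$ have the same complete types of pairs over $\bar c$. Write $\varphi$ using congruences modulo some $\mu$ and inequalities $\ell(\bar x,\bar z)\le\gamma$. Here $\ell$ ranges over finitely many integer linear forms, among which we include the individual variables.

There is an integer vector $\bar h$ such that:

- $\bar h\equiv\bar a\bar c\pmod\mu$;
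- $\ell(\bar h)=\ell(\bar a\bar c)$ whenever the right side is a standard integer;
- $\ell(\bar h)=\ell(\bar a'\bar c)$ whenever the right side is a standard integer.

Indeed, $\bar a\bar c$ and $\bar a'\bar c$ have the same residues modulo every positive integer. So this linear system, with extra unknowns for the congruences, is solvable modulo every positive integer. By the Smith normal form it is solvable over $\mathbb Z$.

Let $V$ be a sufficiently saturated and homogeneous divisible ordered group containing $\mathbb M/\mathbb Z$. In both $\bar a\bar c$ and $\bar a'\bar c$, replace each entry by the pair consisting of its image in $V$ and the corresponding entry of $\bar h$. This gives two nonnegative tuples in $V\times\mathbb Z$ with common parameters $\bar c^*$. Neither value of $\varphi$ changes.

Let $H$ be the finite set of entries of $\bar h$. Order $V\times H$ copy after copy, insert a point between consecutive copies, and take the structure induced from $V$. This structure is o-minimal. Presburger relations restrict to relations definable in it over the corresponding parameters.

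Restrict $\varphi(\bar x;\bar c^*)$ to the nonnegative elements of $V\times H$. By $H_k$ and (3), applied in $V\times\mathbb Z$, it satisfies the hypotheses of Lemma 12. So it is binary over $\bar c^*$. The two new tuples have the same complete types of pairs over $\bar c^*$, since these are determined by the copies and by the signs of integer linear forms in $V$. Hence $\varphi(\bar a;\bar c)\leftrightarrow\varphi(\bar a';\bar c)$, proving $H_{k+1}$.

Thus $\Gamma$ is binary, and by (3) it has a finite frame in every model. Fix an even $\mu$ such that its relations are Boolean combinations of the following *atoms*: unary congruences modulo $\mu$, and inequalities $\alpha x+\beta y\le\gamma$ with integer coefficients of absolute value at most $\mu$. Let $n\ge2$ bound the arities.

### 6.2 Choosing the tracks

Work in $\mathbb Q\omega\oplus\mathbb Q\eta\oplus\mathbb Z$, ordered lexicographically with $\omega\gg\eta\gg1$. Take $Y=\mathbb N$ and rows $(q,k)\in\mathbb Q_{>0}\times\mathbb Z$, where
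$$(q,k)(t)=q(\omega+t\eta)+k.$$
Call $q$ the *level* of the row.

Let $x=(q,k)(s)$ and $y=(q',k')(t)$. If $\alpha q+\beta q'\ne0$, the atom $\alpha x+\beta y\le\gamma$ is decided by the levels. Otherwise
$$\alpha x+\beta y=\alpha q\Big((s-t)\eta+\frac kq-\frac{k'}{q'}\Big).\tag{4}$$
So $\Gamma$ induces an array on these elements. It has a finite frame, which we choose as in Lemma 9.

Call two levels *adjacent* if their ratio is $\alpha/\beta$ with $1\le\alpha,\beta\le\mu$. This graph has bounded degree, and the levels of a link form a connected set in it.

**Claim.** *The number of levels in a component is uniformly bounded.*

Call a link with least level $q_0$ *wide* if it has a partition into nonempty sets $A,B$ with
$$k/q-k'/q'>\mu/q_0\quad\text{for all }(q,k)\in A,\ (q',k')\in B.$$
In any other link, the sorted values $k/q$ have gaps at most $\mu/q_0$, and the ratios of levels are at most $\mu^n$. So each row lies in boundedly many links that are not wide.

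In a wide link, $A$ is upper by (4), and therefore not lower. By invariance, some relation distinguishes $(A(1),B(0))$ from $(A(-1),B(0))$ using parameters outside the columns $[-1,1]$. Record the frame type of $A(0)$ and the twin classes of its rows. Within a component there are boundedly many possible records.

Suppose another wide link $A'\cup B'$ in the component has the same record. By Lemma 9, the same relation distinguishes $(A'(1),B(0))$ from $(A'(-1),B(0))$. So a level of $A'$ is adjacent to a level of $B$. It follows that the wide links of a component occupy boundedly many levels.

Delete all rows on these levels from the component. By Proposition 10, the remaining connected pieces have bounded size. If anything was deleted, each piece meets a link containing a deleted row, so its levels are within bounded distance of a deleted level. This proves the claim.

Consequently, one finite set $Q_0$ contains the levels of the component of $(1,k)$ for every $k$. Let $s(k)$ be the largest level in that component. Multiplying all levels by a positive rational is an automorphism of the array. So the largest level in the component of $(q,k)$ is $q\,s(k)$.

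The function $s$ is periodic. Choose a positive integer $T$ with $qT\in\mu\mathbb Z$ for every $q$ within distance $2n$ of $Q_0$. On these levels the shifts $(q,k)\mapsto(q,k\pm qT)$ preserve all atoms, by (4).

They also preserve the links that meet $Q_0$. To see this, take a tuple of at most $n$ elements witnessing that a subset fails to split such a link. Shift the entries whose levels are joined to a level of the link through adjacent levels of entries, and leave the others fixed. No atom changes, so we obtain a witness for the shifted link. Hence $s(k+T)=s(k)$.

Choose $T'>0$ such that every $d(k)=T'/s(k)$ is an integer multiple of $T$. The map $x\mapsto x+d(x)$ preserves residues modulo $T$. Its orbits partition $\mathbb N$ into finitely many progressions
$$\{k_i+d_iu:u\in\mathbb N\},\qquad d_i=d(k_i).$$
These are our tracks. Since the $d_i$ are even, they are also progressions in the original domain $\mathbb Z$.

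From now on describe an element by its track $i$ and its coordinate $u$. A row $(q,k)$ has coordinate $(q/d(k))(\omega+t\eta)$ plus an integer. Redefine its *level* to be $q/d(k)=q\,s(k)/T'$. We have obtained two facts:

- every link lies within one level;
- on given tracks, every relation is a Boolean combination of atoms $\alpha u+\beta u'\le\gamma$.

### 6.3 Aligning the tracks

Let $\Omega$ be the set of rows of level $1$. Write them as $(k,i)$, meaning track $i$ and coordinate $\omega+t\eta+k$ in column $t$. Put $\sigma(k,i)=(k+1,i)$. Inspection of the atoms gives two observations.

(a) Applying $\sigma$ to a tuple of rows of $\Omega$ in one column preserves all atoms within the tuple and with elements outside that column.

(b) For finite disjoint $A,B\subseteq\Omega$ and all large $l$, we have $((\sigma^lA)(0),B(0))\cong_{[0,1]}(A(1),B(0))$.

Draw an arc $x\to y$ if there is an $e\subseteq\Omega$ of size at most $n$, containing $x$ and $y$, in which every upper subset containing $x$ contains $y$. By (a), arcs are invariant under $\sigma$. If $|e|\le n$ and $A\subseteq e$ is closed under arcs within $e$, then $A$ is upper in $e$. Indeed, it is a union of intersections of upper sets, and Lemma 8 applies.

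**Claim.** *No $x$ and $\sigma^dx$ with $d>0$ are reachable from each other.*

Suppose they are. Let $e$ be the union of the sets witnessing the arcs of the two paths. No subset of $e$ containing exactly one of $x,\sigma^dx$ is upper. Choose a finite tuple $\bar z$, outside the columns $[0,1]$, that witnesses this for all such subsets.

Let $\bar u_k$ enumerate $(\sigma^{kd}e)(0)$, using a fixed enumeration of $e$ that begins with $x,\sigma^dx$. Every infinite set of indices contains $k<l$, with $l-k$ as large as we wish, such that $\bar u_k\bar z$ and $\bar u_l\bar z$ have the same frame type. By (a) and (b), a mixture separating the first two places differs from $\bar u_k$ in some relation over $\bar z$. Its entries have the same frame types with $\bar z$ as those of $\bar u_k$. So its own frame type must differ from that of $\bar u_k$. The pair is therefore rigid, contradicting Lemma 7. This proves the claim.

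Form a weighted digraph on the tracks, with an arc $i\to j$ of weight $k'-k$ for each arc $(k,i)\to(k',j)$. No strongly connected component has closed walks of both positive and negative weight. Otherwise one vertex would have closed walks of weights $d$ and $-d$ for some $d>0$, contrary to the claim.

For each strongly connected component choose $\varepsilon\in\{1,-1\}$ that makes all closed walks nonnegative after multiplying weights by $\varepsilon$. Let $\delta_i$ be the least multiplied weight of a walk from a fixed vertex of the component to $i$. Put $o_i=-\varepsilon\delta_i$. Every arc within the component then satisfies
$$\varepsilon(k+o_i)\le\varepsilon(k'+o_j).$$
Define the *position* of the element with coordinate $u$ on track $i$ to be $u+o_i$.

Preorder $\Omega$ first by a topological order of these strongly connected components, and then by $\varepsilon(k+o_i)$. This total preorder contains all arcs. So its final segments in any set of at most $n$ rows are upper. Moving final segments in turn, we can spread the equivalence classes of such a set over distinct columns without changing any relation.

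Two tuples in $\Omega(0)$ with the same tracks and the same order pattern of positions spread in the same way. Corresponding classes then differ only by powers of $\sigma$. By (a) we conclude:

(c) Tuples in $\Omega(0)$ with the same tracks and the same order pattern of positions satisfy the same relations with parameters from $\mathbb N$.

### 6.4 Proof of (★)

We first extend (c) to all infinite positive elements of the model $\mathbb Q\omega\oplus\mathbb Z$. These are the elements of column $0$.

Let the infinite entries of an argument tuple of $R$ have levels $q_1<\dots<q_p$. Fix the tracks, the integer parts and the finite entries. The value of $R$ is then determined by the signs of finitely many rational linear forms in $\bar q$.

Since links lie within one level, Lemma 8 lets us move all entries of level $q_j$ to column $1$ or $-1$. This has the same effect on the atoms as a small increase or decrease of $q_j$. So $R$ is locally constant in each $q_j$. All possible breakpoints are rational, so $R$ is constant on the cone $0<q_1<\dots<q_p$.

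Take $q_j=1+j\delta$ for small $\delta>0$. The atoms then have the same values as when $q_j\omega$ is replaced by $\omega+jl$, for a large integer $l$. This puts all infinite entries on level $1$ without changing the order pattern of their positions. Hence (c) holds throughout column $0$.

Let $\theta(B,B')$ be the following first-order statement. Two tuples with the same tracks and the same order pattern of positions satisfy the same relations, provided that in each place either their entries are equal and have position at most $B$, or both entries have position greater than $B'$.

For standard $B$, we have shown $\theta(B,B')$ for every infinite $B'>0$. By elementarity it holds in $\mathbb Z$ for some standard $B'>B$. Choose integers $B_0<\dots<B_{n+1}$ with $B_0\ge\max_i o_i$ and $\theta(B_j,B_{j+1})$ for all $j\le n$.

Let $F$ be the finite set of elements of position at most $B_{n+1}$. Outside $F$, position maps each track bijectively onto the integers greater than $B_{n+1}$. Take two tuples of length at most $n$ in the same region. They have the same entries in $F$, and one of the $n+1$ intervals $(B_j,B_{j+1}]$ contains none of their positions. By $\theta(B_j,B_{j+1})$ they satisfy the same relations.

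This is a definable chain presentation. It completes the proof of (★) and of Theorem 1. ∎

## 7. Scope and open questions

**Uninterpreted constants.** The boundary is the same for $\exists^*\forall^*$ sentences. In a tame o-minimal language, guess the region of the constants, cut the orders $L_j$ at their positions, add the elements at those positions to $F$, and apply Lemma 3. In a tame Presburger language, deleting finitely many positions leaves an isomorphic substructure. So $k$ constants may be assumed to lie in $F$ or at the first $k$ positions. Both procedures stay in NEXPTIME.

**Recognising tameness.** For the three arithmetics, tameness is semi-decidable. I do not know whether it is decidable. The graph of a rational piecewise linear circle homeomorphism is tame exactly when the map has finite order. An algorithm for linear rational arithmetic would therefore answer Question 4 of Belk, Hyde and Moore [1].

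**Other fragments.** As in [2], constraints may use negation and equality, and the uninterpreted part is unrestricted. Theorem 1 does not classify Horn clauses, monadic predicates, negation-free constraints, or mixed integer–real arithmetic.
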